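\documentclass[preprint,11pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{frontmatter}

\title{Excellent regular surfaces without ample line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a separated, excellent, regular Noetherian scheme of dimension two. We prove that $X$ need not have an ample line bundle. This can happen when $X$ has only two closed points, and it can also happen when every finite subset of $X$ lies in an affine open set. Thus Zariski's projectivity theorem for nonsingular surfaces and the Chevalley--Kleiman criterion both fail without a finite type hypothesis.
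\end{abstract}

\begin{keyword}
Regular scheme \sep ample line bundle \sep affine neighborhood \sep forcing algebra \sep unique factorization domain

\MSC 14A15 \sep 14C20 \sep 13F15 \sep 13H05
\end{keyword}

\end{frontmatter}

\section{Introduction}

In \cite{MS}, Mathur and Schr\"oer proved the following theorem on common affine neighborhoods. The scheme in the theorem is not required to be of finite type over a field, or over any ring.

\begin{theorem}{\em \cite[Section 2]{MS}} \label{MS theorem}
Let $X$ be a separated Noetherian scheme whose normalization is Noetherian. If a finite subset of $X$ lies in an affine open set, then so does its union with any finite set of points of codimension at most one.
\end{theorem}

In the same spirit, every separated Noetherian scheme of dimension one has an ample line bundle \cite[Tag 09NZ]{Stacks}. Points of codimension two behave differently on singular surfaces \cite{Nagata,Schroer} and on Hironaka's smooth threefold, the example used in \cite{MS} to show that Theorem~\ref{MS theorem} is sharp. These examples leave undecided the case of a {\it regular surface}, by which we mean an integral, separated, regular Noetherian scheme of dimension two.

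For regular surfaces the known results are positive. Zariski \cite{Zariski58} proved that a complete nonsingular algebraic surface is projective; see also \cite{Goodman}, and see \cite{FMS} for recent work on the singularities that can be allowed. Lichtenbaum \cite{Lichtenbaum} proved projectivity for regular proper curves over a discrete valuation ring, and Lipman \cite[Section 27]{Lipman} for regular surfaces proper over any Noetherian ring. All of these theorems assume finiteness over a base ring. Does every regular surface have an ample line bundle, as in dimension one? If not, does it at least have one when each of its finite subsets lies in an affine open set? The second question asks for the criterion conjectured by Chevalley, proved by Kleiman \cite{Kleiman} for smooth complete varieties, and extended by W{\l}odarczyk \cite{Wlodarczyk} and Benoist \cite{Benoist} to all normal varieties. We know of no earlier answer to either question, nor of a place where they are formally posed. We show that both have negative answers, even for excellent schemes whose local rings at closed points are local rings of planes.

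\begin{theorem} \label{main}
Let $\Lambda$ be $\{1,\ldots,n\}$ or the set of all positive integers, and let $\cF$ be a family of proper cofinite subsets of $\Lambda$ whose union is $\Lambda$. There is an excellent regular surface $X$ over $\Q$, with closed points $p_i$ indexed by $i\in\Lambda$, such that:
\begin{enumerate}
\item[{\rm (1)}] Each $\cO_{X,p_i}$ is isomorphic to $\kappa_i[x,y]_{(x,y)}$ for some field $\kappa_i$.
\item[{\rm (2)}] For a nonempty finite set $I\subseteq\Lambda$, the points $p_i$, $i\in I$, lie in a common affine open set if and only if $I$ is contained in a member of $\cF$.
\item[{\rm (3)}] $X$ has no ample line bundle.
\end{enumerate}
\end{theorem}

For $\cF=\{\{1\},\{2\}\}$ we obtain a regular surface that has exactly two closed points and is not affine. More generally, every finite simplicial complex other than a simplex describes which sets of closed points of some regular surface have a common affine neighborhood. If $\Lambda$ is infinite and $\cF$ consists of the sets $\Lambda\setminus\{i\}$, then every finite subset of $X$ lies in an affine open set, because every point specializes to a closed point, and yet $X$ has no ample line bundle.

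The surfaces are obtained from a graded unique factorization domain (UFD) that turns out to be their total coordinate ring. We construct this ring in Section~3 as a union of forcing algebras in the sense of Hochster \cite{HochsterSolid}. Forcing removes the unwanted prime ideals and brings the local rings down to dimension two. The difficulty is that a new variable is a new section of a line bundle, and new sections tend to make line bundles ample. We control this by making each variable vanish at those closed points where its degree is not permitted.

Theorem~\ref{main} is proved in Section~4 as a consequence of a more precise result, which prescribes the Picard group of $X$ together with the line bundles that are generated by global sections at each closed point (Theorem~\ref{surface}). The same result shows that the Zariski--Fujita theorem on finite base loci fails for excellent regular surfaces (Example~\ref{ZF}).

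\section{Preliminaries}

{\it Throughout, $K$ is a nonzero free abelian group of finite or countable rank, all gradings are by $K$, and $\Lambda$ is as in Theorem~\ref{main}.} ``Almost all'' means all but finitely many, and the unit ideal has infinite height.

\medskip

\noindent{\bf (2.1)} Since $K$ can be totally ordered, the factors of a nonzero homogeneous element of a graded domain are homogeneous, and every proper homogeneous ideal lies in a homogeneous prime ideal. For a homogeneous prime $P$ of a graded domain $B$, let $B_{[P]}$ be the ring obtained by inverting the homogeneous elements outside $P$, and let $B_{(P)}$ be its part of degree $0$. A {\it graded field} is a graded domain $G$ whose nonzero homogeneous elements are units. For homogeneous indeterminates $x=(x_1,\ldots,x_d)$ over $G$, we write
$$G\langle x\rangle=G[x]_{[(x_1,\ldots,x_d)]}\quad\mbox{and}\quad G(x)=G[x]_{[(0)]}.$$

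\noindent{\bf (2.2)} A graded ring $B$ is {\it strongly graded} if each $B_\lambda$ generates the unit ideal. In this case each $B_\lambda$ is an invertible $B_0$-module, $B_\lambda\otimes_{B_0}B_\mu=B_{\lambda+\mu}$, and extension and contraction are inverse bijections between the ideals of $B_0$ and the homogeneous ideals of $B$; see \cite{Dade}. After localization at a prime of $B_0$, the ring $B$ becomes the group ring of $K$ over its part of degree $0$. Hence the primes of $B_0$ correspond to the homogeneous primes $P$ of $B$, and their local rings are the rings $B_{(P)}$.

\medskip

\noindent{\bf (2.3)} An inclusion of UFDs {\it preserves primes} if prime elements remain prime and nonassociated prime elements remain nonassociated. Consider a chain of UFDs whose inclusions preserve primes. Every nonzero element of the union factors in some member of the chain, and its prime factors there are prime in the union. So the union is a UFD, its prime elements are the associates of the prime elements of the members, and the inclusion of each member preserves primes. This way of producing UFDs is well known; see for example \cite{DN,Heitmann}.

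\medskip

\noindent{\bf (2.4)} An element $\delta$ of a submonoid $S$ of $K$ is {\it interior} to $S$ if for each $\lambda\in K$ we have $\lambda+N\delta\in S$ for some, hence all large, $N$. A monoid with an interior element generates the group $K$. We say that a family $(S_i)_{i\in\Lambda}$ of submonoids of $K$ is {\it admissible} if:
\begin{enumerate}
\item[(H1)] each $S_i$ has an interior element, and some element of $K$ is interior to almost all $S_i$;
\item[(H2)] each element of $\bigcup_i S_i$ lies in almost all $S_i$; and
\item[(H3)] $\bigcap_i S_i=\{0\}$.
\end{enumerate}
For such a family there are $\delta_1,\ldots,\delta_s\in K$ for which the sets
$$I_u=\{i\in\Lambda:\delta_u\mbox{ is interior to }S_i\},\qquad 1\le u\le s,$$
are nonempty and cofinite and cover $\Lambda$. Indeed, let $\delta$ be interior to almost all $S_i$. For each of the finitely many remaining $i$, choose $\delta'$ interior to $S_i$. For large $N$ the element $\delta+N\delta'$ is interior to $S_i$, and by (H2) it is interior to almost all $S_j$.

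No $I_u$ equals $\Lambda$, since otherwise $\delta_u=0$ by (H3) and so $S_i=K$ for all $i$, contrary to (H3). In particular $s\ge 2$. Moreover, for each $\lambda\in K$ and each $u$,
\begin{equation}\label{uniform}
\lambda+N\delta_u\in\bigcap_{i\in I_u}S_i\quad\mbox{for all large }N.
\end{equation}
To see this, choose $N$ that works for one $i\in I_u$. By (H2) it works for almost all $i\in I_u$, and we increase it to accommodate the others.

\medskip

\noindent{\bf (2.5)} We use three standard criteria.

(a) An integral scheme $X$ is separated if no valuation ring of its function field dominates the local rings of two distinct points. For if $\xi$ lies in the reduced closure of the diagonal, its local ring is dominated by such a valuation ring $V$. The two resulting maps $\Spec V\to X$ then coincide, so $\xi$ lies on the diagonal.

(b) On an affine scheme, the nonvanishing locus of a section of a line bundle is affine \cite[Tag 01PV]{Stacks}. A scheme is affine if finitely many global functions with affine nonvanishing loci generate the unit ideal in its ring of global functions \cite[Exercise II.2.17]{Hartshorne}.

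(c) A regular Noetherian $\Q$-algebra $A$ is excellent if its local rings are excellent and $\Spec(A/\mathfrak p)$ has a nonempty regular open subset for each prime $\mathfrak p$. The only point to check is the J-2 property, which follows from \cite[Tag 07PC]{Stacks} because the residue fields of $A$ are perfect.

\section{Graded factorial rings with few homogeneous primes}

In this section we fix an admissible family $(S_i)$, along with $\delta_u$ and $I_u$ as in (2.4), and we construct the ring from which the surface will be made. Let $e$ be an indeterminate of degree $0$.

\begin{theorem}\label{ring}
There are a graded UFD $\Gamma\supseteq\Q[e]$, homogeneous prime ideals $P_i$, $i\in\Lambda$, and pairwise nonassociated homogeneous prime elements $f_1,\ldots,f_s$ of degrees $\delta_1,\ldots,\delta_s$ with the following properties.
\begin{enumerate}
\item[{\rm (1)}] $e-i$ is a prime element lying in $P_i$, and $f_u\notin P_i$ if and only if $i\in I_u$.
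\item[{\rm (2)}] Every homogeneous element outside $P_i$ has degree in $S_i$. For each $a\in\bigcup_iS_i$ there are infinitely many pairwise coprime elements of degree $a$ that lie outside $P_i$ whenever $a\in S_i$.
\item[{\rm (3)}] $\Gamma_{[P_i]}$ is the group ring of $K$ over $R_i:=\Gamma_{(P_i)}$, and $R_i\cong\kappa_i[x,y]_{(x,y)}$ for a field $\kappa_i$.
\item[{\rm (4)}] Every homogeneous prime element lies in at least one and at most finitely many of the $P_i$.
\item[{\rm (5)}] A nonzero homogeneous prime ideal that does not contain all the $f_u$ is either principal or one of the $P_i$.
\end{enumerate}
\end{theorem}

The proof rests on the following lemma. It is of the same kind as the results of Hochster \cite{HochsterGrade} on general grade reduction and the factoriality criteria in \cite{DFN}; see also \cite{GB} for integrality of forcing algebras. We include a proof of the form we need.

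\begin{lemma}\label{forcing}
Let $B$ be a Cohen--Macaulay UFD of finite type over a field. Let $w_1,\ldots,w_r,z$ be nonzero elements of $B$, and suppose $J=(w_1,\ldots,w_r)$ satisfies $\hgt J\ge2$ and $\hgt(J+zB)\ge3$. Then
$$B'=B[T_1,\ldots,T_r]/(L),\quad\mbox{where }L=w_1T_1+\cdots+w_rT_r-z,$$
is a Cohen--Macaulay UFD containing $B$, and $B\subseteq B'$ preserves primes.
\end{lemma}

\begin{proof}
Let $\pi$ be either $0$ or a prime element of $B$, and set $C=B/\pi B$. This is a Cohen--Macaulay domain in which some $w_l$ is nonzero. Since $B$ is catenary, the coefficients of $L$ generate an ideal of height at least $2$ in $C$. The ring $C[T]/(L)$ is Cohen--Macaulay, so the associated primes of $L$ in $C[T]$ have height one. If one of them contracted to a nonzero prime $\mathfrak p$ of $C$, it would equal $\mathfrak pC[T]$, and $\mathfrak p$ would be a height one prime containing the coefficients of $L$. This is impossible, so $C[T]/(L)$ is torsion-free over $C$. It therefore embeds in $E[T]/(L)$, where $E$ is the quotient field of $C$, and the latter ring is a polynomial ring over $E$.

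Thus $B'/\pi B'$ is a Cohen--Macaulay domain containing $B/\pi B$. It follows that $B'$ is a domain containing $B$, that prime elements of $B$ are prime in $B'$, and that nonassociated ones remain nonassociated. Finally, $w_1$ is a unit times a product of prime elements of $B'$, and $B'[1/w_1]=B[1/w_1][T_2,\ldots,T_r]$ is a UFD. By Nagata's criterion \cite[Theorem 20.2]{Matsumura}, $B'$ is a UFD.
\end{proof}

A {\it stage} consists of a graded Cohen--Macaulay UFD $B\supseteq\Q[e]$ of finite type over $\Q$ and homogeneous primes $P_i$ of $B$, $i\in\Lambda$, such that:
\begin{enumerate}
\item[(S1)] $e-i\in P_i$ for all $i$, and $P_i=(e-i)B$ for almost all $i$;
\item[(S2)] every homogeneous element outside $P_i$ has degree in $S_i$; and
\item[(S3)] $B_{[P_i]}=G_i\langle x_1,\ldots,x_d\rangle$ for a graded field $G_i$ and homogeneous elements $x_1,\ldots,x_d$ that are algebraically independent over $G_i$.
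\end{enumerate}
The graded field $G_i$ and the ordered list $x_1,\ldots,x_d$, which depends on $i$, are part of the data. We call the $x_h$ the {\it coordinates at $i$}. A stage $(B',(P_i'))$ {\it extends} $(B,(P_i))$ if $B$ is a graded subring of $B'$, the inclusion preserves primes, $P_i'\cap B=P_i$, and $G_i\subseteq G_i'$ for all $i$.

\begin{lemma}\label{variable}
Let $(B,(P_i))$ be a stage, let $I\subseteq\Lambda$ be cofinite, and let $T$ be an indeterminate whose degree lies in $S_i$ for all $i\in I$. Then $B'=B[T]$, with $P_i'=P_iB'$ for $i\in I$ and $P_i'=P_iB'+TB'$ for $i\notin I$, is a stage extending $B$. The coordinates at $i\in I$ are unchanged, and for $i\notin I$ the element $T$ is appended to the list.
\end{lemma}

\begin{proof}
Condition (S1) holds because $I$ is cofinite. The ring $B'/P_i'$ is $(B/P_i)[T]$ for $i\in I$ and $B/P_i$ for $i\notin I$, which gives (S2). In these two cases $B'_{[P_i']}$ is $G_i(T)\langle x_1,\ldots,x_d\rangle$ and $G_i\langle x_1,\ldots,x_d,T\rangle$, respectively.
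\end{proof}

We refer to this operation as {\it adjoining $T$ along $I$}. The next lemma does the same for the variables of a forcing algebra.

\begin{lemma}\label{step}
Let $(B,(P_i))$ be a stage and let $I\subseteq\Lambda$ be cofinite. Let $w_1,\ldots,w_r,z$ be homogeneous elements satisfying the hypotheses of Lemma~\ref{forcing}, and grade $B'$ by $\deg T_l=\deg z-\deg w_l$. Assume that $\deg T_l\in S_i$ for all $l$ and all $i\in I$, and that $z\in P_i$ for all $i\notin I$. Assume also that for each $i\in\Lambda$ one of the following holds.
\begin{enumerate}
\item[{\rm (a)}] $J\not\subseteq P_i$.
\item[{\rm (b)}] $i\in I$, there are at least three coordinates at $i$, $JB_{[P_i]}=(x_1,x_2)$, and $w_1,w_2,z$ are unit multiples of $x_1,x_2,x_3$ in $B_{[P_i]}$.
\end{enumerate}
Then $B'$ can be made into a stage extending $B$. In case {\rm (a)} the list of coordinates at $i$ is the old list, possibly with new elements appended. In case {\rm (b)} it is the old list with $x_3$ deleted, and $x_3\in G_i'x_1+G_i'x_2$.
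\end{lemma}

\begin{proof}
In view of Lemma~\ref{forcing}, we have only to define the $P_i'$ and check (S1)--(S3).

\smallskip

{\textsc{Case (a).}} Choose $l$ with $w_l\notin P_i$. Adjoin the variables $T_k$, $k\ne l$, to $B$ along $I$, and let $Q_i$ be the prime given by Lemma~\ref{variable}. Since $B'[1/w_l]=B[T_k:k\ne l][1/w_l]$ and $w_l\notin Q_i$, we may set
$$P_i'=Q_iB'[1/w_l]\cap B'.$$
Then $P_i'\cap B=P_i$, and (S3) and the assertion about coordinates follow from Lemma~\ref{variable}. If $i\in I$, then $B'/P_i'$ is generated over $B/P_i$ by elements whose degrees lie in $S_i$, so (S2) holds. If $i\notin I$, then $P_i'$ contains $z$ and the $T_k$ with $k\ne l$. The relation $L=0$ gives $T_l\in P_i'$, so $B'/P_i'=B/P_i$ and again (S2) holds.

\smallskip

{\textsc{Case (b).}} All coefficients of $L$ lie in $P_i$. Hence $P_i'=P_iB'$ is a prime lying over $P_i$, and $B'/P_i'=(B/P_i)[T_1,\ldots,T_r]$, which gives (S2). In $B_{[P_i]}$ write $z=cx_3$ and $w_l=a_lx_1+b_lx_2$ with homogeneous coefficients, where $c,a_1,b_2$ are units and $a_2=b_1=0$. Set
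$$\alpha=c^{-1}\sum_l a_lT_l,\qquad\beta=c^{-1}\sum_l b_lT_l.$$
Then $\alpha,\beta,T_3,\ldots,T_r$ is a system of homogeneous variables for the polynomial ring $B_{[P_i]}[T]$, and $L=c(\alpha x_1+\beta x_2-x_3)$. With $G_i'=G_i(\alpha,\beta,T_3,\ldots,T_r)$ we obtain
$$B'_{[P_i']}=G_i'\langle x_1,\ldots,x_d\rangle/(\alpha x_1+\beta x_2-x_3)=G_i'\langle x_1,x_2,x_4,\ldots,x_d\rangle.$$

It remains to check (S1). For almost all $i$ we have $i\in I$ and $P_i=(e-i)B$. Such an $i$ falls under case (a) because $\hgt J\ge2$. Since $e-i$ is prime in $B'$ and does not divide $w_l$, we get $P_i'=(e-i)B'[1/w_l]\cap B'=(e-i)B'$.
\end{proof}

We apply Lemma~\ref{step} in two ways, first to lower the dimension at a point and then to remove a prime ideal.

\begin{lemma}\label{operations}
Let $(B,(P_i))$ be a stage.
\begin{enumerate}
\item[{\rm (1)}] If there are at least three coordinates at $i$, there is an extension as in Lemma~\ref{step} in which case {\rm (b)} occurs at $i$ and nowhere else.
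\item[{\rm (2)}] Let $\mathfrak a$ be a homogeneous ideal of height at least $2$ that is contained in no $P_i$, and let $1\le u\le s$. There is an extension $B'$ as in Lemma~\ref{step} in which only case {\rm (a)} occurs and $\mathfrak aB'$ contains a power of $f_u$.
\end{enumerate}
Here we assume that $B$ contains nonzero elements $f_u$ of degree $\delta_u$ such that $f_u\notin P_i$ if and only if $i\in I_u$.
\end{lemma}

\begin{proof}
(1) Choose $u$ with $i\in I_u$. Let $J=(x_1,x_2)B_{[P_i]}\cap B$. In every stage that we use, $x_1=e-i$; we take this as part of the definition of a stage, noting that Lemmas~\ref{variable} and~\ref{step} do not change the first coordinate. Then $J$ is a homogeneous prime of height $2$ containing $e-i$, so $J\not\subseteq P_j$ for $j\ne i$. Choose nonzero homogeneous generators $w_l$ of $J$ with $w_1,w_2$ unit multiples of $x_1,x_2$ in $B_{[P_i]}$, and choose a homogeneous $g\in B$ that is a unit multiple of $x_3$. Put $z=gf_u^N$ with $N\ge1$. Since $z\notin J$, we have $\hgt(J+zB)\ge3$. By (\ref{uniform}), Lemma~\ref{step} applies with $I=I_u$ when $N$ is large.

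(2) Let $J=\bigcup_k(\mathfrak a:f_u^k)$, with nonzero homogeneous generators $w_l$. Since $J\supseteq\mathfrak a$, it has height at least $2$ and lies in no $P_i$. Put $z=f_u^N$ with $N\ge1$. No minimal prime of $J$ contains $f_u$, so $\hgt(J+zB)\ge3$. By (\ref{uniform}), Lemma~\ref{step} applies with $I=I_u$ when $N$ is large. Then $f_u^N\in JB'$, and $f_u^kJ\subseteq\mathfrak a$ for some $k$, so $f_u^{N+k}\in\mathfrak aB'$.
\end{proof}

Each of these operations can lengthen the list of coordinates at other points, so no finite sequence of them is expected to finish the construction. We perform infinitely many.

\begin{proof}[Proof of Theorem~\ref{ring}]
Start with the stage $\Q[e]$, where $P_i=(e-i)$, $G_i=\Q$, and $e-i$ is the only coordinate at $i$. For each $u$, adjoin a variable $f_u$ of degree $\delta_u$ along $I_u$. Call the resulting stage $B^0$. We construct successive extensions $B^0\subseteq B^1\subseteq\cdots$, each given by Lemma~\ref{variable} or Lemma~\ref{operations} or equal to the identity, so that the following requirements are met.
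\begin{enumerate}
\item[(R1)] For each $a\in\bigcup_iS_i$, infinitely many steps adjoin a variable of degree $a$ along the set $\{i:a\in S_i\}$, which is cofinite by (H2).
\item[(R2)] For each $i$, some step adjoins a variable of degree $0$ along $\Lambda\setminus\{i\}$.
\item[(R3)] For each $i$, infinitely many steps are reserved for deleting the third coordinate at $i$ by Lemma~\ref{operations}(1). If there is none, the step is the identity.
\item[(R4)] For each $m$, each $u$, and each homogeneous prime $W$ of $B^m$ of height at least $2$ that lies in none of the distinguished primes of $B^m$, some later $WB^{m'}$ contains a power of $f_u$.
\end{enumerate}
A requirement of type (R4) can be met at any later step by Lemma~\ref{operations}(2). Indeed, $W$ contains two nonassociated prime elements, so its extension to a later stage still has height at least $2$, and this extension lies in no distinguished prime. Each $B^m$ is countable and Noetherian, so it gives rise to only countably many requirements. A diagonal enumeration therefore meets all of them.

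Let $B^\infty=\bigcup_mB^m$, and let $P_i$ be the union of the $i$th distinguished primes $P_i^m$ of the $B^m$. By (2.3), $B^\infty$ is a UFD in which the $e-i$ and the variables adjoined by Lemma~\ref{variable} are pairwise nonassociated primes. Statements (1) and (2) hold for $B^\infty$ by (S1), (S2) and (R1).

\medskip

\noindent{\textsc{Claim 1}}: {\it Statement {\rm (3)} holds for $B^\infty$.}

\medskip

By (R2) there are eventually at least two coordinates at $i$, and the first two, $x_1$ and $x_2$, never change afterwards. New coordinates are appended at the end of the list, so by (R3) every other coordinate is eventually deleted. Consider a stage whose local ring at $i$ is $G\langle x_1,\ldots,x_d\rangle$ with $d\ge2$. At some later stage, with graded field $G'$, all of $x_3,\ldots,x_d$ lie in $G'x_1+G'x_2$. The inclusion $G[x_1,\ldots,x_d]\subseteq G'[x_1,x_2]$ preserves constant terms, so
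$$G\langle x_1,\ldots,x_d\rangle\subseteq G'\langle x_1,x_2\rangle.$$
Hence $B^\infty_{[P_i]}=G^\infty\langle x_1,x_2\rangle$, where $G^\infty$ is the union of the graded fields at $i$. By (2) and the fact that $S_i$ generates $K$, this ring has units of every degree, and so does its quotient $G^\infty$. As $K$ is free, $G^\infty$ is the group ring of $K$ over a field $\kappa_i$. Dividing $x_1,x_2$ by units of $G^\infty$ of the same degrees gives elements $x,y$ as in (3).

\medskip

\noindent{\textsc{Claim 2}}: {\it A homogeneous prime element of $B^\infty$ lies in only finitely many $P_i$, and statement {\rm (5)} holds for $B^\infty$.}

\medskip

Such an element is associated to a prime element $\pi$ of some $B^m$. For almost all $i$ we have $P_i\cap B^m=(e-i)B^m$, and $\pi$ lies in at most one of these ideals. This proves the first assertion.

Let $P$ be a nonzero, nonprincipal homogeneous prime ideal with $f_u\notin P$. Then $P$ contains two nonassociated homogeneous prime elements $\pi$ and $\pi'$. If $P\subseteq P_i$ for some $i$, then by Claim~1 it corresponds to a nonprincipal prime of the two-dimensional regular local ring $R_i$, and so $P=P_i$. Suppose instead that $P$ lies in no $P_i$. Only finitely many $P_i$ contain $\pi$. Therefore, for large $m$, the prime $W=P\cap B^m$ lies in no $P_i^m$ and contains two nonassociated prime elements. By (R4), $P$ contains a power of $f_u$, a contradiction.

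\medskip

Finally, let $\Sigma$ be the set of homogeneous elements of $B^\infty$ that lie in no $P_i$. By (2) and (H3), these all have degree $0$. Put $\Gamma=\Sigma^{-1}B^\infty$, and denote the extension of $P_i$ again by $P_i$. Since $I_u\ne\Lambda$, no $f_u$ becomes a unit. Statements (1), (2), (3) and (5) pass to $\Gamma$, and (4) follows from Claim~2 and the definition of $\Sigma$.
\end{proof}

\section{Regular surfaces with prescribed base points}

A line bundle on a scheme is {\it generated at} a point $p$ if it has a global section that does not vanish at $p$. The classes of these line bundles form a submonoid of the Picard group. The next theorem realizes every admissible family in this way. The passage from $\Gamma$ to $X$ is modeled on the multihomogeneous spectra of Brenner and Schr\"oer \cite{BS}, and statement (3) is an analogue of the descriptions of ampleness by intersections of cones in \cite{BH}.

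\begin{theorem}\label{surface}
Let $(S_i)_{i\in\Lambda}$ be an admissible family of submonoids of $K$. There is an excellent regular surface $X$ over $\Q$, with closed points $p_i$ indexed by $i\in\Lambda$, such that:
\begin{enumerate}
\item[{\rm (1)}] Each $\cO_{X,p_i}$ is isomorphic to $\kappa_i[x,y]_{(x,y)}$ for some field $\kappa_i$.
\item[{\rm (2)}] There is an isomorphism $K\to\Pic X$, $\lambda\mapsto\cL_\lambda$, for which $\cL_\lambda$ is generated at $p_i$ if and only if $\lambda\in S_i$.
\item[{\rm (3)}] For a nonempty finite set $I\subseteq\Lambda$, the points $p_i$, $i\in I$, lie in a common affine open set if and only if some element of $K$ is interior to $S_i$ for all $i\in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma$ be as in Theorem~\ref{ring}, and let $A_u=\Gamma[1/f_u]_0$.

\medskip

\noindent{\textsc{Claim 1}}: {\it $\Gamma[1/f_u]$ is strongly graded, and $A_u$ is Noetherian.}

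\medskip

Suppose $\Gamma[1/f_u]_\lambda$ generates a proper ideal. Then it lies in $P\,\Gamma[1/f_u]$ for a homogeneous prime $P$ of $\Gamma$ with $f_u\notin P$. By (\ref{uniform}) and Theorem~\ref{ring}(2), for large $N$ there are two coprime elements of degree $\lambda+N\delta_u$ that lie outside $P_i$ for all $i\in I_u$. Both belong to $P$. So $P$ is not zero, not principal, and not any $P_i$, contrary to Theorem~\ref{ring}(5).

By Cohen's theorem and (2.2), to show that $A_u$ is Noetherian it suffices to show that the homogeneous primes of $\Gamma[1/f_u]$ are finitely generated. By Theorem~\ref{ring}(5), we need only consider the extension of $P_i$ for $i\in I_u$. Choose finitely many homogeneous elements of $P_i$, including $e-i$, that generate $P_i\Gamma_{[P_i]}$, and let $\mathfrak a$ be the ideal they generate in $\Gamma[1/f_u]$. A homogeneous prime containing $\mathfrak a$ contains $e-i$, so it is the extension of $(e-i)\Gamma$ or of $P_i$. The former is excluded because $\dim R_i=2$. For homogeneous $g\in P_i$, the homogeneous ideal $(\mathfrak a:g)$ contains $\mathfrak a$ and is not contained in $P_i\Gamma[1/f_u]$, so it is the unit ideal. Hence $\mathfrak a=P_i\Gamma[1/f_u]$.

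\medskip

Let $U_u=\Spec A_u$. The element $f_v$ is a section of the invertible $A_u$-module $\Gamma[1/f_u]_{\delta_v}$, and its nonvanishing locus in $U_u$ is $\Spec\Gamma[1/f_uf_v]_0$. Gluing the $U_u$ along these open sets gives an integral Noetherian scheme $X$ over $\Q$. By (2.2), its points are the homogeneous primes $P$ of $\Gamma$ that do not contain all the $f_u$, specialization is inclusion, and the local ring at $P$ is $\Gamma_{(P)}$.

Since $f_1$ and $f_2$ are coprime, Theorem~\ref{ring} shows that the points of $X$ are the zero ideal, the ideals $\pi\Gamma$ for all homogeneous prime elements $\pi$, and the ideals $P_i$. We write $p_i$ for the point $P_i$. These points are incomparable because $e-i\in P_i$. By Theorem~\ref{ring}(4) they are exactly the closed points, and every local ring of $X$ is a localization of some $R_i$. Thus $X$ is regular of dimension two, and (1) holds.

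\medskip

\noindent{\textsc{Claim 2}}: {\it $X$ is excellent and separated.}

\medskip

The local rings of $X$ are essentially of finite type over fields, hence excellent. If $\mathfrak p$ is a nonzero prime of $A_u$, then $\Spec(A_u/\mathfrak p)$ is finite by Theorem~\ref{ring}(4), so its generic point is open. Since $A_u$ itself is regular, (2.5)(c) shows that $X$ is excellent.

For separatedness we use (2.5)(a). Let $V$ be a valuation ring of the function field. We may assume $V$ is not the field itself, so that it does not dominate the local ring of the generic point. It cannot dominate both $R_i$ and $R_j$ for $i\ne j$, since its maximal ideal would contain $e-i$ and $e-j$.

Suppose $V$ dominates the discrete valuation ring $\Gamma_{(\pi\Gamma)}$, so that $V=\Gamma_{(\pi\Gamma)}$. If $V$ also dominates $R_i$, then $\pi$ divides the prime element $e-i$, and so $\pi\in P_i$. But then $V$ is the localization of $R_i$ at a height one prime and does not dominate $R_i$. Now let $\pi'$ be a homogeneous prime element not associated to $\pi$. Write $\deg\pi=a-a'$ with $a,a'\in S_1$. By Theorem~\ref{ring}(2) there are elements $t,t'$ of degrees $a,a'$ that are divisible by neither $\pi$ nor $\pi'$. The function $\pi t'/t$ is a unit in $\Gamma_{(\pi'\Gamma)}$ and a nonunit in $V$, so $V$ does not dominate $\Gamma_{(\pi'\Gamma)}$. This proves the claim.

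\medskip

\noindent{\textsc{Claim 3}}: {\it Statement {\rm (2)} holds.}

\medskip

The invertible modules $\Gamma[1/f_u]_\lambda$ glue to a line bundle $\cL_\lambda$, and $\lambda\mapsto\cL_\lambda$ is a homomorphism by (2.2). Since $f_1$ and $f_2$ are coprime,
$$H^0(X,\cL_\lambda)=\bigcap_u\Gamma[1/f_u]_\lambda=\Gamma_\lambda.$$
A section $g\in\Gamma_\lambda$ vanishes at a point $P$ if and only if $g\in P$. By Theorem~\ref{ring}(2), $\cL_\lambda$ is generated at $p_i$ if and only if $\lambda\in S_i$. In particular, if $\cL_\lambda$ is trivial, then $\lambda=0$ by (H3). Since $X$ is regular, $\Pic X$ is generated by the classes of prime divisors. The prime divisor with generic point $\pi\Gamma$ is the divisor of the section $\pi$ of $\cL_{\deg\pi}$, so the homomorphism is also surjective.

\medskip

\noindent{\textsc{Claim 4}}: {\it Statement {\rm (3)} holds.}

\medskip

Let $U$ be an affine open set containing $p_i$ for all $i\in I$. Only finitely many points $\pi_1\Gamma,\ldots,\pi_k\Gamma$ of codimension one lie outside $U$. Set $h=\pi_1\cdots\pi_k$. As $U$ is stable under generization, $h\notin P_i$ for $i\in I$, and so $\deg h\in S_i$. Let $\lambda\in K$ and $i\in I$. Since $U$ is affine, $\cL_\lambda$ has a section over $U$ that does not vanish at $p_i$. This section has poles at most along the $\pi_j$, so it has the form $g/h^N$ with $g\in\Gamma\setminus P_i$ homogeneous. Hence $\lambda+N\deg h\in S_i$. Thus $\deg h$ is interior to $S_i$ for all $i\in I$.

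Conversely, let $\delta$ be interior to $S_i$ for all $i\in I$. For each $i\in I$ choose $u(i)$ with $i\in I_{u(i)}$. After replacing $\delta$ by a multiple, we may assume $\delta-\delta_{u(i)}\in S_i$ for all $i\in I$. Choose $t_i\notin P_i$ of this degree, and set
$$h_i=f_{u(i)}\,t_i\prod_{j\in I\setminus\{i\}}(e-j),\qquad h=\sum_{i\in I}h_i\in\Gamma_\delta.$$
For $i,j\in I$, we have $h_i\in P_j$ if and only if $j\ne i$. So the nonvanishing locus $X_h$ contains $p_i$ for all $i\in I$. The functions $h_i/h$ on $X_h$ have sum $1$. The nonvanishing locus of $h_i/h$ is that of the section $hh_i$ on the affine scheme $U_{u(i)}$. By (2.5)(b), $X_h$ is affine. This proves Claim~4 and the theorem.
\end{proof}

When $\Lambda$ is finite, admissibility says only that each $S_i$ has an interior element and that the $S_i$ have trivial intersection. Both conditions are necessary for a regular surface over $\Q$ with finitely many closed points $p_i$. The complement of an affine neighborhood of $p_i$ is the support of an effective divisor, whose class is interior to the monoid of line bundles generated at $p_i$. And since $\Q$ is infinite, a line bundle generated at every $p_i$ has a single section vanishing at none of them, so it is trivial. Thus Theorem~\ref{surface} determines all the families of monoids that occur on such surfaces with Picard group $K$.

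\begin{corollary}\label{no ample}
On the surface $X$ of Theorem~\ref{surface}, every globally generated line bundle is trivial, and no line bundle is ample.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{surface}(2) and (H3). If $\cL_\delta$ were ample, then for every $\lambda\in K$ both $\cL_{N\delta}$ and $\cL_{\lambda+N\delta}$ would be globally generated for large $N$. This would force $\lambda=0$, contrary to $K\ne0$.
\end{proof}

\begin{example}\label{ZF}
By a theorem of Zariski \cite{Zariski62}, extended by Fujita \cite{Fujita}, a line bundle with finite base locus on a projective variety has a globally generated power. Take $K=\Z$, $\Lambda=\{1,2\}$, $S_1=\Z_{\ge0}$ and $S_2=\Z_{\le0}$. The resulting surface has two closed points and Picard group $\Z$. For $m>0$, Theorem~\ref{ring}(2) gives two coprime sections of $\cL_m$ that do not vanish at $p_1$, while every section vanishes at $p_2$. So the base locus of every positive power of $\cL_1$ is the single closed point $p_2$.
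\end{example}

It remains to choose monoids that yield the surfaces described in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
The family $\cF$ is finite or countable. List its members as $\sigma_1,\sigma_2,\ldots$, and let $K$ be free on corresponding elements $b_1,b_2,\ldots$. For $v=\sum_lv_lb_l$ put $\mu(v)=\sum_lv_l$. Define submonoids
$$C_k=\Big\{v\in K:\sum_{l\ne k}4^l|v_l|\le v_k\Big\},\qquad S_i=\sum_{k:\ i\in\sigma_k}C_k.$$
The element $b_k$ is interior to $C_k$, hence to $S_i$ for all $i\in\sigma_k$. Since the $\sigma_k$ are cofinite and cover $\Lambda$, (H1) holds. An element of $S_i$ is a sum of elements of finitely many $C_k$, and it lies in $S_j$ whenever $j$ belongs to all the corresponding $\sigma_k$. This gives (H2).

If $v\in C_k$, then $\mu(v)\ge v_k/2\ge0$, and so $|v_l|\le2\cdot4^{-l}\mu(v)$ for $l\ne k$. Adding such inequalities, we find that each $v\in S_i$ satisfies $\mu(v)\ge0$ and
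$$|v_l|\le2\cdot4^{-l}\mu(v)\quad\mbox{whenever }i\notin\sigma_l.$$
Suppose $I\subseteq\Lambda$ is contained in no member of $\cF$, and let $v\in\bigcap_{i\in I}S_i$. The displayed inequality then holds for every $l$, so
$$0\le\mu(v)\le\sum_l|v_l|\le\tfrac23\,\mu(v).$$
Hence $v=0$, and $\bigcap_{i\in I}S_i=\{0\}$. The case $I=\Lambda$ gives (H3), so the family is admissible.

Let $X$ be the surface of Theorem~\ref{surface}. If $I\subseteq\sigma_k$, then $b_k$ is interior to $S_i$ for all $i\in I$. If $I$ is contained in no $\sigma_k$, then a common interior element would be $0$. This would give $S_i=K$ for all $i\in I$, which is impossible since these monoids have trivial intersection. Statements (1) and (2) now follow from Theorem~\ref{surface}, and (3) is Corollary~\ref{no ample}.
\end{proof}

\section{Questions}

Our construction adjoins infinitely many variables, and the function field of $X$ has infinite transcendence degree over $\Q$. Each $\cO_{X,p_i}$ is essentially of finite type over a field, but that field depends on $i$. We do not know whether a finiteness hypothesis on the function field alone restores Zariski's theorem.

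\begin{question}
Let $X$ be a regular surface over a field $k$ whose function field is finitely generated over $k$. Does $X$ have an ample line bundle?
\end{question}

Every curve on our surfaces has only finitely many closed points, and we used this in proving excellence. The surfaces are therefore far from being Jacobson schemes.

\begin{question}
Is there an excellent regular surface over an algebraically closed field $k$ that is Jacobson, has residue field $k$ at every closed point, and has no ample line bundle?
\end{question}

\end{document}
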